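\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{statement}{Statement}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title{The Smallest Unstable FIFO Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many customer classes a subcritical first-in-first-out (FIFO) network needs in order to be unstable. The answer is five if the routes are fixed, and four if random routing is allowed. In particular, the Lu--Kumar line is stable under FIFO for all subcritical parameters, whereas one more visit to its second station can make it transient. The stability proof uses a new Lyapunov function built from an arcsine kernel. The transience proof shows that the population grows geometrically along a sequence of instants at which the second station is empty.

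\vspace{2ex}\textit{Keywords:} Multiclass networks, FIFO, stability, transience, fluid models, Lyapunov functions.

\vspace{2ex}\textit{MSC2020:} Primary 60K25; Secondary 60J27, 90B15, 90B22.
\end{abstract}

\section{Introduction}

This paper concerns open multiclass queueing networks in which every station serves its customers in the order of arrival. A customer may visit a station several times, and the service time distribution may change from visit to visit. Such networks are standard models of production lines and of packet traffic. A network is called subcritical if every station has load below one.

Lu \& Kumar~\cite{LK} and Rybko \& Stolyar~\cite{RS} showed that subcritical networks with two stations and four classes can be unstable under priority disciplines. Bramson~\cite{B94a,B94b} and Seidman~\cite{Seidman} then found that FIFO can be unstable as well. Their examples are larger. Seidman's is deterministic and has twelve classes. In the stochastic example of~\cite{B94a}, all customers follow the route
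\begin{equation}\label{eq:route}
1\to\underbrace{2\to\dots\to2}_{J\text{ visits}}\to1.
\end{equation}
The first visit to station~2 and the last visit to station~1 have mean $c$, and the other visits are quick. The proof in~\cite{B94a} assumes $c\ge399/400$ and $c^J\le1/50$, so that $J$ exceeds~1500.

There has long been evidence that much smaller networks can be unstable. Simulations are reported by Dai~\cite{Dai}, and Dumas~\cite{Dumas} constructed diverging solutions of the FIFO fluid equations for networks of Bramson's type. A diverging fluid solution does not, however, imply instability of the stochastic network~\cite{B99}.

In the other direction, FIFO is stable when all classes at a station have the same mean~\cite{B96}, and under the sufficient conditions of Chen \& Zhang~\cite{CZ}. Many small networks are stable under every non-idling discipline, see Dai \& Weiss~\cite{DW} and Dai \& Vande Vate~\cite{DV}. These results do not settle the Lu--Kumar line, which is~\eqref{eq:route} with $J=2$. Whitt~\cite{Whitt} found large oscillations in a deterministic, critically loaded version of it. Belarbi~\cite{Belarbi} confirmed a conjecture of Whitt by proving stability under FIFO when the loads satisfy $\rho_1\le\rho_2<1$. To our knowledge, the general case has remained open, and so has the size of the smallest unstable FIFO network.

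We close the gap from both sides. Every subcritical FIFO network with fixed routes and at most four classes is stable. For every $J\ge3$, the network~\eqref{eq:route}, which has $J+2$ classes, can be subcritical and transient. With random routing the threshold drops from five classes to four.

A heuristic computation explains the role of $J=2$. Let the arrival rate and the slow service times equal one, and let the quick visits take no time. Suppose that station~1 is empty and that $b$ customers await their slow service at station~2. That station then works in rounds of length $b$. A customer needs $J$ rounds, so the population builds up to $Jb$. If station~2 later runs dry, $(J-1)b$ of these customers stand at station~1 for their last service. While they are served, $(J-1)b$ newcomers queue up behind them, and these then move to station~2 together. Thus a cycle multiplies $b$ by $J-1$.

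Each half of this picture needs an argument of its own. For $J=2$ the multiplier equals one, so a Lyapunov function must capture an exact cancellation. Following~\cite{B96}, we integrate a function of the departure rates over the customers present at a station. In place of the entropy used there, we construct a pair of functions, one for each station, that fit together. For $J\ge3$ the difficulty is that the order of the customers in the queues is unknown, and small bunches of customers can disturb the rounds. We compare the lengths of certain sets of times to find one customer whose rounds are undisturbed. This requires knowledge of the queue lengths only.

Section~\ref{sec:model} describes the model. Section~\ref{sec:fluid} introduces its fluid counterpart and states the lemmas that we need about it. The main results are in Section~\ref{sec:main}. Sections~\ref{sec:proofs3} and~\ref{sec:proofs4} contain the proofs for Sections~\ref{sec:fluid} and~\ref{sec:main}. Two routine probabilistic statements are proved in the Appendix.

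\paragraph{Notation} We write $|x|$ for the $L_1$-norm of a vector, $\Leb$ for Lebesgue measure, and $F^i$ for the $i$-th iterate of a map $F$. A dot denotes a time derivative. A function $\Theta$ is \emph{homogeneous} if $\Theta(rx)=r\Theta(x)$ for all $r\ge0$.

\section{Model description}\label{sec:model}

\paragraph{Classes and routes} There are finitely many single-server stations and $K$ classes. Every class is served at one station, and $\mathcal C_j\ne\emptyset$ is the set of classes served at station~$j$. After service, a class~$k$ customer turns into class~$l$ with probability $P_{kl}$, and otherwise leaves. The matrix $P$ has spectral radius below one.

\begin{definition}
A network has \emph{fixed routes} if its classes are partitioned into ordered lists, called routes, such that customers enter only at the first class of a route, pass through its classes in order, and then leave.
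\end{definition}

We name a route by the stations it visits. For example, the Lu--Kumar line is the route $1221$.

\paragraph{FIFO service} A station works at unit speed whenever it is non-empty, and serves customers in the order in which they joined its queue. A customer routed back to the same station joins the tail of the queue.

\paragraph{Stochastic assumptions} External arrivals to class~$k$ form a renewal process of rate $\alpha_k$, or are absent if $\alpha_k=0$. Class~$k$ service times are i.i.d.\ and positive, with finite mean $m_k$. The arrival processes, service times and routing decisions are mutually independent. The total arrival rates solve $\lambda=\alpha+\lambda P$ and are assumed positive. The load of station~$j$ is $\rho_j:=\sum_{k\in\mathcal C_j}\lambda_km_k$.

\begin{assumption}\label{ass:load}
For all $j$, $\rho_j<1$.
\end{assumption}

\begin{assumption}\label{ass:spread}
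Every interarrival distribution has unbounded support, and one of its convolution powers has a non-zero absolutely continuous component.
\end{assumption}

The state of the network consists of the ordered list of classes in each queue and the residual interarrival and service times. The network is \emph{stable} if this Markov process is positive Harris recurrent. It is \emph{exponential} if the arrivals are Poisson and the service times are exponential. In that case the ordered lists alone form a countable Markov chain, and the network is \emph{transient} if all states of this chain are transient. Its population then tends to infinity a.s.\ from every initial state.

\section{Connection with fluid models}\label{sec:fluid}

A \emph{fluid solution} consists of initial levels $Q_k(0)\ge0$ and non-decreasing functions $D_k$ with $D_k(0)=0$ that have the following properties. Put
\[
A_k(t):=\alpha_kt+\sum_lD_l(t)P_{lk},\qquad Q_k:=Q_k(0)+A_k-D_k,\qquad w_j:=\sum_{k\in\mathcal C_j}m_kQ_k.
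\]
All $Q_k$ are non-negative. The function $t-\sum_{k\in\mathcal C_j}m_kD_k(t)$ is non-decreasing, and it is constant on every interval where $w_j>0$. Finally,
\begin{equation}\label{eq:fifo}
D_k(t+w_j(t))=Q_k(0)+A_k(t),\qquad k\in\mathcal C_j,\quad t\ge0.
\end{equation}
The fluid model is \emph{stable} if there is a constant $C$ such that every fluid solution satisfies $Q(t)=0$ for $t\ge C|Q(0)|$. We use the following theorem of Dai~\cite{Dai}, in the form given in~\cite[Theorem~4.16]{B08}.

\begin{proposition}\label{prop:dai}
Under Assumption~\ref{ass:spread}, a FIFO network whose fluid model is stable is itself stable.
\end{proposition}

Fluid solutions are Lipschitz, and a time shift of a fluid solution is again a fluid solution. Write $d_k:=\dot D_k\in[0,1/m_k]$. At almost every time,
\begin{equation}\label{eq:regular}
\sum_{k\in\mathcal C_j}m_kd_k=1\ \text{ if }w_j>0,\qquad d_k=\dot A_k\ \text{ for }k\in\mathcal C_j\ \text{ if }w_j=0.
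\end{equation}
Let $u_{kj}$ be the mean total service that a class~$k$ customer has yet to receive at station~$j$, and let $W_j:=\sum_ku_{kj}Q_k$. Then
\begin{equation}\label{eq:W}
\dot W_j=\rho_j-\sum_{k\in\mathcal C_j}m_kd_k.
\end{equation}

The first lemma is the change of variables behind the entropy method of~\cite{B96}, stated for a general integrand.

\begin{lemma}\label{lem:storage}
Let $\mathcal C_j=\{k,l\}$, and let $\Theta$ be continuous and homogeneous on $[0,\infty)^2$. Then
\[
H(t):=\int_t^{t+w_j(t)}\Theta(d_k(s),d_l(s))\,ds
\]
is Lipschitz, and $\dot H=\Theta(\dot A_k,\dot A_l)-\Theta(d_k,d_l)$ almost everywhere.
\end{lemma}

The next lemma supplies the integrands for the two stations of the Lu--Kumar line.

\begin{lemma}\label{lem:kernel}
Let $\beta,\gamma>0$ and $1<a\le1/(\beta+\gamma)$. There are continuous, homogeneous, non-negative functions $\Phi$ and $\Psi$ on $[0,\infty)^2$ such that, with $\varphi(x):=\Phi(1,x)$, the following hold.
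\begin{itemize}
\item[\textup{(i)}] The function $\Phi$ is convex and $\Phi(y/a,ax)=\Phi(x,y)$. Moreover, $\varphi(a)=0$, and $\varphi'(1)$ exists and is negative.
\item[\textup{(ii)}] If $x,y,z\ge0$ and $\beta y+\gamma z=1$, then
\[
\Psi(x,y)-\Psi(y,z)\le\varphi(x)-\varphi(z).
\]
\end{itemize}
If $a=1/(\beta+\gamma)$, one can take $\Phi(x,y)=|y-ax|$ and $\Psi(x,y)=|x-y|$.
\end{lemma}

\begin{lemma}\label{lem:LK}
Under Assumption~\ref{ass:load}, the fluid model of the route $1221$ is stable.
\end{lemma}

The other small networks are handled by two known tools. The first is the piecewise linear criterion of~\cite{BZ,DW}. The second concerns the network whose stability under FIFO was first studied in~\cite{RS}. We include short proofs of both.

\begin{lemma}\label{lem:max}
Let Assumption~\ref{ass:load} hold. Suppose there are weights $\omega_j>0$ such that, for every non-zero vector $Q\ge0$, the maximum of the $\omega_jW_j$ is attained at some non-empty station. Then the fluid model is stable.
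\end{lemma}

\begin{lemma}\label{lem:RS}
Under Assumption~\ref{ass:load}, the fluid model of the network with the two routes $12$ and $21$ is stable.
\end{lemma}

\section{Stability and transience}\label{sec:main}

Our first result says that small networks cannot be unstable.

\begin{theorem}\label{th:stable}
Under Assumptions~\ref{ass:load} and~\ref{ass:spread}, a FIFO network is stable if either
\begin{itemize}
\item[\textup{(a)}] it has fixed routes and $K\le4$, or
\item[\textup{(b)}] $K\le3$.
\end{itemize}
\end{theorem}

The next two results show that neither bound can be raised. Along the route~\eqref{eq:route}, we number the classes $1,\dots,J+2$.

\begin{theorem}\label{th:five}
For every $J\ge3$ there is $\eps_J>0$ with the following property. Let $0<\eps<\eps_J$, and consider the exponential FIFO network with route~\eqref{eq:route}, arrival rate one, and
\[
m_2=m_{J+2}=1-\eps,\qquad 0<m_k\le\eps^2\ \text{ for all other }k.
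\]
This network satisfies Assumption~\ref{ass:load} and is transient.
\end{theorem}

\begin{theorem}\label{th:four}
Consider the exponential FIFO network with $\mathcal C_1=\{1,4\}$ and $\mathcal C_2=\{2,3\}$, in which external arrivals come to class~$1$ at rate one, and
\[
P_{12}=P_{23}=1,\quad P_{33}=1-p,\quad P_{34}=p,\qquad m_2=m_4=0.9,\quad m_1=m_3=p^2.
\]
All other entries of $P$ are zero. For all small enough $p>0$, this network satisfies Assumption~\ref{ass:load} and is transient.
\end{theorem}

Hence the least number of classes in an unstable FIFO network satisfying Assumptions~\ref{ass:load} and~\ref{ass:spread} is five with fixed routes, and four in general.

\begin{remark}
The route~\eqref{eq:route} admits unstable subcritical parameters if and only if $J\ge3$. In~\cite{B94a}, the number of visits has to grow without bound as $c\uparrow1$. By Theorem~\ref{th:five}, three visits suffice for all $c$ close to one.
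\end{remark}

\begin{remark}
We do not classify all networks with five classes. In particular, our arguments do not decide the stability of the Dai--Wang line $11221$ of~\cite{DaiWang}.
\end{remark}

\section{Proofs for Section~\ref{sec:fluid}}\label{sec:proofs3}

Derivatives in this section are taken at times where they all exist and~\eqref{eq:regular} holds. To prove fluid stability, it is enough to find a Lipschitz function $V$ and constants $C,\delta>0$, independent of the solution, such that $|Q|/C\le V\le C|Q|$ and $\dot V\le-\delta$ whenever $Q\ne0$.

\subsection{Proof of Lemma~\ref{lem:storage}}

The function
\[
\tau(t):=t+w_j(t)=w_j(0)+\sum_{i\in\mathcal C_j}m_iA_i(t)+\Big(t-\sum_{i\in\mathcal C_j}m_iD_i(t)\Big)
\]
is non-decreasing and Lipschitz. Hence, for every bounded Borel function $f$,
\[
\int_{\tau(0)}^{\tau(t)}f(s)\,ds=\int_0^tf(\tau(s))\,\dot\tau(s)\,ds.
\]
The choice $f=d_k$, together with~\eqref{eq:fifo}, gives $d_k(\tau)\dot\tau=\dot A_k$ almost everywhere. The same holds for $l$. Now the choice $f=\Theta(d_k,d_l)$ and homogeneity give
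\[
\int_{\tau(0)}^{\tau(t)}\Theta(d_k,d_l)\,ds=\int_0^t\Theta(\dot A_k,\dot A_l)\,ds.
\]
Subtracting $\int_0^t\Theta(d_k,d_l)\,ds$ from the left-hand side yields $H(t)-H(0)$. \qed

\subsection{Proof of Lemma~\ref{lem:kernel}}

First let $a=1/(\beta+\gamma)$, and take the functions given in the lemma. Part~(i) is immediate. If $\beta y+\gamma z=1$, then $a$ lies between $y$ and $z$. Therefore
\[
|x-y|\le|x-a|+|a-y|=|x-a|+|y-z|-|z-a|,
\]
which is~(ii). From now on, let $a<1/(\beta+\gamma)$.

\paragraph{The kernel} Consider the quadratic polynomial
\[
q(u):=(1+a^2\gamma^2-a^2\beta^2)u-\gamma(u^2+a^2).
\]
We have $q(0)<0$ and $q(a)=a\big((1-a\gamma)^2-a^2\beta^2\big)>0$. So $q$ has two simple positive roots, and $a$ lies between them. Put $g:=q^{-1/2}$ between the roots, and $g:=0$ elsewhere. This function is integrable, being a multiple of an arcsine density. Expanding, one finds
\begin{gather}
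q(a^2/u)=(a/u)^2q(u),\label{eq:sym1}\\
(\beta y+\gamma x)^2\,q\Big(\frac{x}{\beta y+\gamma x}\Big)=\beta(1-a^2\beta^2-a^2\gamma^2)xy-a^2\beta^2\gamma(x^2+y^2).\label{eq:sym2}
\end{gather}
The right-hand side of~\eqref{eq:sym2} is symmetric in $x$ and $y$.

\paragraph{Proof of (i)} Define $\varphi$ by $\varphi(a)=0$ and
\[
\varphi'(x):=\int_a^x\frac{g(u)}u\,du.
\]
Then $\varphi$ is convex and non-negative, and it is affine near $0$ and near $\infty$. Its derivative is bounded and absolutely continuous. Since $a>1$ and $g>0$ near $a$, we have $\varphi'(1)<0$. The function $\Phi(x,y):=x\varphi(y/x)$ is convex and homogeneous, and extends continuously to $[0,\infty)^2$.

The function $x\mapsto(x/a)\varphi(a^2/x)$ vanishes at $a$, and so does its derivative. By~\eqref{eq:sym1}, its second derivative equals $(a/x^2)g(a^2/x)=g(x)/x$. Hence it coincides with $\varphi$. This is the identity $\Phi(y/a,ax)=\Phi(x,y)$.

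\paragraph{Proof of (ii)} For $(x,y)\ne(0,0)$, put
\[
\ell:=\beta y+\gamma x,\qquad\tilde\ell:=\beta x+\gamma y,\qquad\Psi(x,y):=x\varphi'(x/\ell)+y\varphi'(y/\tilde\ell),
\]
and let $\Psi(0,0):=0$. This function is continuous, homogeneous and symmetric. For fixed $y>0$ it is locally absolutely continuous in $x$, and for almost every $x$,
\[
\partial_x\Psi(x,y)=\varphi'(x/\ell)+\beta y\bigg(\frac{g(x/\ell)}{\ell}-\frac{g(y/\tilde\ell)}{\tilde\ell}\bigg).
\]
The bracket vanishes by~\eqref{eq:sym2}. Thus
\begin{equation}\label{eq:dPsi}
\partial_x\Psi(x,y)=\varphi'\Big(\frac{x}{\beta y+\gamma x}\Big).
\end{equation}
For $x\ge y>0$, the argument of $\varphi'$ is at least $1/(\beta+\gamma)>a$, so this derivative is non-negative. Also $\Psi(y,y)=2y\varphi'(1/(\beta+\gamma))\ge0$. By symmetry and continuity, $\Psi\ge0$ everywhere.

Now let $\beta y+\gamma z=1$ with $y>0$. By symmetry and~\eqref{eq:dPsi},
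\[
\Psi(x,y)-\Psi(y,z)=\int_z^x\varphi'\Big(\frac{u}{1+\gamma(u-z)}\Big)du\le\int_z^x\varphi'(u)\,du.
\]
The inequality holds for either order of $x$ and $z$. Indeed, $\varphi'$ is non-decreasing, and the positive denominator exceeds one exactly when $u>z$. The case $y=0$ follows by continuity. \qed

\subsection{Proof of Lemma~\ref{lem:LK}}

Choose the time unit so that the arrival rate is one. Then $\rho_1=m_1+m_4$ and $\rho_2=m_2+m_3$.

\paragraph{The Lyapunov function} Let $a_0>1$ be the positive solution of $m_1a_0+m_4a_0^2=1$. Put
\[
a:=\min(a_0,1/\rho_2),\qquad\zeta:=1-m_1a-m_4a^2.
\]
Then $a>1$, $m_4a<1$ and $0\le\zeta<1-\rho_1$. Apply Lemma~\ref{lem:kernel} with $\beta=m_2$ and $\gamma=m_3$, and let $\kappa:=-\varphi'(1)>0$. If $\zeta>0$, then $a=1/\rho_2$. In that case we use the explicit functions of the lemma, so that $\kappa=\Phi(0,1)=1$.

Define
\[
H_1(t):=\int_t^{t+w_1(t)}\Phi(d_1,d_4)\,ds,\qquad H_2(t):=\int_t^{t+w_2(t)}\Psi(d_2,d_3)\,ds,
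\]
and $U:=H_1+H_2+\zeta Q_1+(\kappa/m_4)W_1$. By Lemma~\ref{lem:storage},
\[
\dot H_1=\varphi(d_3)-\Phi(d_1,d_4),\qquad\dot H_2=\Psi(d_1,d_2)-\Psi(d_2,d_3).
\]
We have $\dot H_2\le\varphi(d_1)-\varphi(d_3)$. When $w_2>0$, this is Lemma~\ref{lem:kernel}(ii). When $w_2=0$, both sides vanish because $d_1=d_2=d_3$. Consequently,
\begin{equation}\label{eq:U}
\dot U\le\varphi(d_1)-\Phi(d_1,d_4)+\zeta(1-d_1)+(\kappa/m_4)\dot W_1.
\end{equation}

\paragraph{Station 1 is non-empty} Here $m_1d_1+m_4d_4=1$, and so
\[
(1,d_1)=m_1d_1\,(1,a)+m_4a\,(d_4/a,\,ad_1)+\zeta d_1\,(0,1).
\]
A convex homogeneous function is subadditive. Hence Lemma~\ref{lem:kernel}(i) gives
\[
\varphi(d_1)\le m_4a\,\Phi(d_1,d_4)+\zeta d_1\le\Phi(d_1,d_4)+\zeta d_1.
\]
By~\eqref{eq:U} and~\eqref{eq:W}, $\dot U\le-2\delta$, where $2\delta:=\kappa(1-\rho_1)/m_4-\zeta$. This constant is positive, since either $\zeta=0$, or $\kappa=1$ and $\zeta<1-\rho_1$.

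\paragraph{Station 1 is empty} Here $d_1=1$ and $\dot W_1=m_4(1-d_4)$. By~\eqref{eq:U} and convexity,
\[
\dot U\le\varphi(1)+\varphi'(1)(d_4-1)-\varphi(d_4)\le0.
\]

\paragraph{Conclusion} Let $V:=U+\delta W_2$. We always have $\dot W_2\le1$, and $\dot W_2=\rho_2-1$ when $w_2>0$. Therefore $\dot V\le-\delta(1-\rho_2)$ whenever $Q\ne0$. Moreover, $V\ge(\kappa/m_4)W_1\ge\kappa|Q|$. Finally, $V\le C|Q|$ because the integrands of $H_1$ and $H_2$ are bounded. \qed

\subsection{Proof of Lemma~\ref{lem:max}}

Let $V:=\max_j\omega_jW_j$, which is comparable to $|Q|$. If $Q(t)\ne0$, choose a non-empty station~$j$ attaining the maximum at time $t$. The non-negative function $V-\omega_jW_j$ vanishes at $t$, so its derivative there is zero. Thus $\dot V(t)=-\omega_j(1-\rho_j)$. \qed

\subsection{Proof of Lemma~\ref{lem:RS}}

Let classes $1,2$ form the route $12$ and classes $3,4$ the route $21$. Put $\rho:=\max_j\rho_j$ and $t_0:=\max_jw_j(0)$. Suppose $w_j(t)>0$. Let $s$ be the last time before $t$ at which station~$j$ is empty, with $s:=0$ if there is none. By~\eqref{eq:W},
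\begin{equation}\label{eq:RS}
w_j(t)+(1-\rho)t\le W_j(s)+(1-\rho)s.
\end{equation}
If $s\le t_0$, the right-hand side is at most $W_j(0)+t_0$.

Suppose instead that $s>t_0$ and, say, $j=1$. By continuity there is $t'\ge0$ with $t'+w_2(t')=s$. By~\eqref{eq:fifo}, $Q_3(s)=\alpha_3w_2(t')$. Hence $W_1(s)=m_4Q_3(s)\le\rho w_2(t')$, and~\eqref{eq:RS} gives
\[
w_1(t)+(1-\rho)t\le w_2(t')+(1-\rho)t'.
\]
In particular, $w_2(t')\ge w_1(t)$ and $t'\le t-w_1(t)$.

Repeat the argument from time $t'$ with the stations exchanged. Each step goes back in time by at least the original value $w_j(t)$, so after finitely many steps we reach the case $s\le t_0$. Thus $w_j(t)>0$ implies $(1-\rho)t<\max_iW_i(0)+t_0\le C|Q(0)|$. \qed

\section{Proofs for Section~\ref{sec:main}}\label{sec:proofs4}

Sections~\ref{sec:notation} and~\ref{sec:prelim} prepare the two transience proofs. The three theorems are then proved in order.

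\subsection{Additional notation}\label{sec:notation}

In the networks of Theorems~\ref{th:five} and~\ref{th:four}, we have $\mathcal C_1=\{1,K\}$ and $\mathcal C_2=\{2,\dots,K-1\}$. Classes $2$ and $K$ have a common mean $c\ge1/2$. We call the other classes \emph{quick}. Let $Z_k(t)$ be the number of class~$k$ customers at time $t$.

For $\theta\in(0,1)$, let $\mathcal S_\theta$ be the set of non-empty states in which station~2 is empty and $Z_1\le\theta|Z|$. Nothing is assumed about the order of the customers at station~1.

Start the network from a state in $\mathcal S_\theta$ with $n$ customers. We measure both time and numbers of customers in units of $n$. Let $nX_0(t)$ be the number of external arrivals in $(0,nt]$, and put
\[
X_k(t):=X_0(t)-\big(Z_1(nt)+\dots+Z_k(nt)\big)/n.
\]
Then $X_k$ increases by $1/n$ whenever a customer leaves class~$k$ for good. Also $X_0\ge X_1\ge\dots\ge X_K$, and
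\[
X_0(0)=0,\qquad X_1(0)=\dots=X_{K-1}(0)\in[-\theta,0],\qquad X_K(0)=-1.
\]
Let $B_j(s,t)$ be the scaled time within $[s,t]$ during which station~$j$ is non-empty.

An event is \emph{likely} if its probability is at least $1-e^{-\nu n}$ for all large $n$, uniformly over such initial states. The constant $\nu>0$ may depend on the network.

\subsection{Preliminary results}\label{sec:prelim}

The following two statements are proved in the Appendix.

\begin{statement}\label{st:lln}
Let $T\ge1$ and $0<h<1$. Suppose that, in each quick class, the mean total service time of a customer is at most $h$. Put $\eta:=10KhT$. Then it is likely that, for all $0\le s\le t\le T$,
\begin{equation}\label{eq:lln}
\begin{gathered}
|X_0(t)-t|<\eta,\qquad|X_2(t)-X_2(s)-B_2(s,t)/c|<\eta,\\
|X_K(t)-X_K(s)-B_1(s,t)/c|<\eta.
\end{gathered}
\end{equation}
\end{statement}

\begin{statement}\label{st:iterate}
Suppose it is likely that, before becoming empty, the network enters a state of $\mathcal S_\theta$ with at least $3n/2$ customers. Then the network is transient.
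\end{statement}

The FIFO rule enters through the next lemma.

\begin{lemma}\label{lem:order}
Let $k$ and $l$ be classes at the same station. In the network of Theorem~\ref{th:four}, let this be station~$1$. For $s\le t$,
\begin{align}
X_k(t)<X_{k-1}(s)\ &\Longrightarrow\ X_l(t)\le X_{l-1}(s),\label{eq:block}\\
X_k(t)>X_{k-1}(s)\ &\Longrightarrow\ X_l(t)\ge X_{l-1}(s).\label{eq:pass}
\end{align}
Under the premise of~\eqref{eq:block}, the station is non-empty throughout $[s,t]$.
\end{lemma}

\begin{proof}
The inequality $X_k(t)<X_{k-1}(s)$ says that a visit to the station which began by time $s$ is unfinished at time $t$. The inequality $X_l(t)>X_{l-1}(s)$ says that a visit which began after time $s$ is finished by time $t$. Under FIFO these cannot both hold. This proves~\eqref{eq:block} and the last claim. Exchanging $k$ and $l$ gives~\eqref{eq:pass}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stable}}

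By Proposition~\ref{prop:dai}, it suffices to prove fluid stability. Networks with one station are covered by Lemma~\ref{lem:max}.

\paragraph{A criterion for two stations} Put $r_k:=u_{k1}/u_{k2}\in[0,\infty]$, and suppose that
\begin{equation}\label{eq:ratio}
r_k\le r_l\qquad\text{for all }k\in\mathcal C_2,\ l\in\mathcal C_1.
\end{equation}
The left-hand sides are finite and the right-hand sides are positive. So there is $r\in(0,\infty)$ with $r_k\le r\le r_l$ for all such $k$ and $l$. Then $W_1\le rW_2$ when station~1 is empty, and $rW_2\le W_1$ when station~2 is empty. Hence Lemma~\ref{lem:max} applies.

Condition~\eqref{eq:ratio} holds, for any routing, if station~2 has a single class $k$. Indeed, if a class~$l$ customer reaches class~$k$ with probability $\pi$, then $u_{l2}=\pi u_{k2}$ and $u_{l1}\ge\pi u_{k1}$.

\paragraph{Part (b)} If there are two stations, one of them has a single class, and the criterion applies. If there are three, we have a subcritical generalized Jackson network, whose fluid model is stable~\cite[Section~5]{Dai}.

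\paragraph{Part (a)} We use induction on $K$. Draw an edge from one station to another if some route moves directly from the first to the second.

Suppose that this graph is not strongly connected. Then there is a non-empty proper set of stations that no edge enters from outside. These stations form a smaller network with fixed routes, so they are empty from time $C|Q(0)|$ on. By~\eqref{eq:regular}, they then pass fluid along each route at its external arrival rate. From that time on, the other stations also form a smaller subcritical network with fixed routes, whose initial content is $O(|Q(0)|)$. By induction, it empties within a further time $O(|Q(0)|)$.

Now suppose that the graph is strongly connected. It has at most three edges. If there are more than two stations, the network must be the single route $1231$. In that case
\[
\frac{W_1}{m_4}=|Q|+\frac{m_1}{m_4}Q_1\ \ge\ \frac{W_3}{m_3}=Q_1+Q_2+Q_3\ \ge\ \frac{W_2}{m_2}=Q_1+Q_2.
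\]
The first inequality is an equality when station~1 is empty, and the second when station~3 is empty. So Lemma~\ref{lem:max} applies.

With two stations, both moves $1\to2$ and $2\to1$ occur. If no route contains both, Lemma~\ref{lem:RS} applies. Otherwise, up to renaming the stations, the network is one of
\[
121,\qquad\{121,1\},\qquad1121,\qquad1211,\qquad\{121,2\},\qquad1212,\qquad1221.
\]
In the first four, station~2 has a single class. The fifth is obtained from $121$ by adding a class with ratio zero at station~2, which preserves~\eqref{eq:ratio}. For $1212$, condition~\eqref{eq:ratio} holds because
\[
r_4=0,\qquad r_2=\frac{m_3}{m_2+m_4},\qquad r_1=\frac{m_1+m_3}{m_2+m_4},\qquad r_3=\frac{m_3}{m_4}.
\]
The last network is covered by Lemma~\ref{lem:LK}. \qed

\subsection{Proof of Theorem~\ref{th:five}}

Here $K=J+2$ and $c=1-\eps$. Both loads are at most $1-\eps+J\eps^2$, which is below one for small $\eps$. Take
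\[
\theta=0.35,\qquad T=\eps^{-1/2},\qquad h=\eps^2,\qquad\eta=10K\eps^{3/2}.
\]
We show that, for small $\eps$, the event~\eqref{eq:lln} implies the event in Statement~\ref{st:iterate}. The argument is deterministic. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\eps\to0$, with bounds that depend on $J$ only.

\paragraph{Station 1 empties} We have $X_K(0.64)\le-0.36+o(1)<X_{K-1}(0)$. By Lemma~\ref{lem:order}, station~1 is non-empty on $[0,0.64]$, and $X_1(0.64)\le0$. Hence
\begin{equation}\label{eq:early}
X_k(t)\le t-0.64+o(1),\qquad k\ge2,\quad0.64\le t\le1.4.
\end{equation}

Suppose that station~1 is non-empty on all of $[0,1.4]$. Then $X_K(t)=t-1+o(1)$ on this interval. By~\eqref{eq:early},
\[
X_K(1.01)>X_{K-1}(0.64)\qquad\text{and}\qquad X_K(1.25)>X_{K-1}(0.8).
\]
So~\eqref{eq:pass} and~\eqref{eq:early} give
\[
X_1(1.01)\ge0.64-\eta>X_2(1.25),\qquad X_1(1.25)\ge0.8-\eta>X_2(1.4).
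\]
Since $J\ge3$, classes $3$ and $4$ are both served at station~2. Two applications of~\eqref{eq:block} yield
\[
X_K(1.4)\le X_4(1.4)\le X_3(1.25)\le X_2(1.01)\le0.37+o(1).
\]
This contradicts $X_K(1.4)=0.4+o(1)$.

So station~1 is first empty at some time $t_1\in(0.64,1.4]$. Put $x_1:=X_2(t_1)$ and $b:=t_1-x_1$. From~\eqref{eq:early} and $x_1\ge X_K(t_1)=t_1-1+o(1)$, we obtain
\begin{equation}\label{eq:b}
0.64-o(1)\le b\le1+o(1),\qquad x_1-X_K(t_1)\le0.36+o(1).
\end{equation}

\paragraph{Undisturbed rounds} Introduce the affine maps
\[
N(t):=x_1+(t-t_1)/c,\qquad F(y):=N^{-1}(y-2\eta).
\]
By~\eqref{eq:lln}, $X_2<N+\eta$ on $[t_1,T]$. Since $\eps T=o(1)$,
\begin{equation}\label{eq:lag}
t-N(t)=b+o(1)\quad\text{and}\quad F(t)-t=b+o(1),\qquad\text{uniformly for }|t|\le T.
\end{equation}
All times in this paragraph lie in $[t_1,J+2]\subset[t_1,T]$.

If station~1 is empty at time $y$, then $X_1(y)=X_0(y)>y-\eta>X_2(F(y))$. By Lemma~\ref{lem:order}, station~2 is then non-empty on $[y,F(y)]$, and
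\begin{equation}\label{eq:round}
X_{k+1}(F(y))\le X_k(y),\qquad2\le k\le J.
\end{equation}

Let $E_0:=[t_1,F(t_1))$. For $0\le i\le J-2$, let
\[
E_{i+1}:=\{y\in E_i:\text{ station~1 is empty at time }F^i(y)\}.
\]
We claim that $E_{J-1}$ is not empty. Consider
\[
\mathcal B:=\{t\in[t_1,T]:\text{ station~1 is non-empty at }t,\text{ and }X_K(t)\le x_1\}.
\]
By~\eqref{eq:lln} and~\eqref{eq:b}, $\Leb(\mathcal B)\le0.36+o(1)$. For $y\in E_i$ with $i\le J-2$, repeated use of~\eqref{eq:round} gives
\[
X_K(F^i(y))\le X_{3+i}(F^i(y))\le X_3(y)\le X_3(F(t_1))\le x_1.
\]
Thus the sets $F^i(E_i\setminus E_{i+1})$, $0\le i\le J-2$, are contained in $\mathcal B$. They lie in the disjoint intervals $[F^i(t_1),F^{i+1}(t_1))$, and $F$ has slope $c$. Therefore
\[
\Leb(E_0\setminus E_{J-1})\le c^{-J}\Leb(\mathcal B)\le0.36+o(1).
\]
Since $\Leb(E_0)\ge0.64-o(1)$, the claim follows.

Fix $y\in E_{J-1}$ and put $z:=F^{J-1}(y)$. Station~2 is non-empty on $[t_1,F(t_1)]$ and on each $[F^i(y),F^{i+1}(y)]$, $0\le i\le J-2$. Hence it is non-empty on $[t_1,z]$. By~\eqref{eq:round},
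\[
X_K(z)\le X_{J+1}(z)\le X_2(y)<N(y)+\eta=N^J(z)+O(\eta).
\]
It follows that
\begin{equation}\label{eq:upper}
X_K(t)\le N^J(z)+(t-z)/c+O(\eta),\qquad z\le t\le T.
\end{equation}

\paragraph{Station 2 empties} Let $\sigma$ be the first time after $t_1$ at which station~2 is empty, or $T$ if that is smaller. Then $\sigma>z$, and $|X_2-N|<\eta$ on $[t_1,\sigma]$. We show that $\sigma<T$ by proving that the class~$K$ backlog $R:=X_{K-1}-X_K$ grows geometrically.

Suppose that $R\ge r\ge0$ on $[u,\sigma]$, where $u\ge z$. Then
\begin{equation}\label{eq:delay}
X_1(t)<t-cr+2\eta,\qquad u+r\le t\le\sigma.
\end{equation}
For $r\le\eta$, this follows from $X_1\le X_0$. For $r>\eta$, put $s:=t-c(r-\eta)\in[u,t]$. Then $X_K(t)<X_K(s)+r\le X_{K-1}(s)$. By~\eqref{eq:block}, $X_1(t)\le X_0(s)<s+\eta$, which implies~\eqref{eq:delay}.

Suppose in addition that $r\le0.6$, and put $G(t):=N(t)+cr-3\eta$. By~\eqref{eq:b} and~\eqref{eq:lag}, $0\le t-G(t)\le1.1$ on $[0,T]$. If $t\le\sigma$ and $G(t)\ge u+r$, then~\eqref{eq:delay} gives $X_1(G(t))<N(t)-\eta<X_2(t)$. By~\eqref{eq:pass},
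\[
X_{k+1}(t)\ge X_k(G(t)),\qquad2\le k\le J.
\]
For $t\in[u+2J,\sigma]$, we may apply this $J-1$ times in succession. As $N$ has slope $1/c$, the result is
\[
X_{J+1}(t)\ge X_2(G^{J-1}(t))\ge N^J(t)+(J-1)r-O(\eta).
\]
Now subtract~\eqref{eq:upper}. Since $c^{-J}-c^{-1}\ge2\eps$, $t-z\ge2J$ and $\eta=o(\eps)$, we get
\[
R(t)\ge(c^{-J}-c^{-1})(t-z)+(J-1)r-O(\eta)\ge2r+\eps,\qquad u+2J\le t\le\sigma.
\]

Define $r_0:=0$ and $r_{i+1}:=2\min(r_i,0.6)+\eps$. By induction, $R\ge r_i$ on $[z+2Ji,\sigma]$. There is $i=O(\log(1/\eps))$ with $r_i\ge1.2$. If $\sigma\ge z+2Ji+1.2$, then~\eqref{eq:delay} with $r=1.2$ gives
\[
N(\sigma)-\eta<X_2(\sigma)\le X_1(\sigma)<\sigma-1.2c+2\eta.
\]
This contradicts $\sigma-N(\sigma)\le1+o(1)$. Hence $\sigma=O(\log(1/\eps))<T$, and station~2 is empty at time $\sigma$.

\paragraph{The state at the end of the cycle} At time $\sigma$ we have $X_1=X_2$. So the scaled number of class~1 customers is
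\[
X_0(\sigma)-X_2(\sigma)=b+o(1).
\]
By~\eqref{eq:upper} and~\eqref{eq:lag}, the scaled population is
\[
X_0(\sigma)-X_K(\sigma)\ge z-N^J(z)-o(1)=Jb-o(1).
\]
Since $J\ge3$ and $b\ge0.64-o(1)$, the population exceeds $1.9n$. The share of class~1 is at most $1/3+o(1)<\theta$. The network has not been empty in the meantime, because station~1 is non-empty on $[0,t_1)$ and station~2 on $[t_1,\sigma)$. Statements~\ref{st:lln} and~\ref{st:iterate} complete the proof. \qed

\subsection{Proof of Theorem~\ref{th:four}}

The loads are $0.9+p^2$ and $0.9+p$. Take $\theta=0.05$, $T=10$ and $h=p$, so that $\eta=400p$. Put
\[
\xi:=\sqrt p,\qquad M:=12(1+20/\xi).
\]
Now $o(1)$ refers to $p\to0$. Consider the first $\lceil Mn\rceil$ class~3 services completed after the scaled time $0.91$. By the Chernoff bound, it is likely that at most $2pMn$ of them send the customer to class~4. We work on the intersection of this event with~\eqref{eq:lln}.

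\paragraph{Station 2 fills} We have $X_4(0.85)\le-1+0.85/0.9+\eta<X_3(0)$. By Lemma~\ref{lem:order}, station~1 is non-empty on $[0,0.85]$, and $X_1(0.85)\le0$. Therefore $X_4(0.85)\ge-0.06$, and
\begin{equation}\label{eq:early4}
X_2(t)\le(t-0.85)/0.9+\eta,\qquad0.85\le t\le T.
\end{equation}
Next, $X_1(0.91)\ge X_0(0.85)$. This is clear if station~1 is empty at some time in $[0.85,0.91]$. Otherwise $X_4(0.91)>0\ge X_3(0.85)$, and~\eqref{eq:pass} applies. Together with~\eqref{eq:early4}, it gives $X_1-X_2>0.1$ on $[0.91,1.5]$.

Let $s$ be the first time after $0.91$ at which $X_1-X_2\le\xi$. Let $\sigma$ be the first time after $0.91$ at which station~2 is empty. Truncate both at $T$. Then $1.5<s\le\sigma$.

\paragraph{Station 1 starves} A customer who rejoins station~2 during $[0.91,s)$ stands behind more than $\xi n$ customers of class~2. The wait is therefore at least $0.9(\xi-\eta)\ge\xi/2$. At most $12n$ customers are involved up to time $T$, so at most $Mn$ class~3 services are completed in $(0.91,s]$. Hence
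\[
X_3(s)-X_3(0.91)\le2pM=o(1).
\]
By~\eqref{eq:early4}, it follows that $X_4(s)\le X_3(s)\le0.07$.

Since $X_4(0.91)\ge-0.06$, station~1 must be empty at some time $v\in[0.91,1.5]$. Then $X_4(s)-X_4(v)\le X_3(s)-X_3(v)=o(1)$, and so $B_1(v,s)=o(1)$. Thus station~1 is empty at some time in $[s-o(1),s]$, and
\begin{equation}\label{eq:starve}
X_1(s)=s+o(1).
\end{equation}

\paragraph{The state at the end of the cycle} Put $b:=0.91-X_2(0.91)\in[0.84,0.96]$. On $[0.91,\sigma]$,
\[
t-X_2(t)=b-(t-0.91)/9+o(1).
\]
The left-hand side is at least $-\eta$, so $\sigma\le0.91+9b+o(1)<T$. Hence neither $s$ nor $\sigma$ was truncated. By~\eqref{eq:starve} and the definition of $s$, we have $s-X_2(s)=o(1)$. So both $s$ and $\sigma$ equal $0.91+9b+o(1)$.

At time $\sigma$, station~2 is empty and the scaled number of class~1 customers is $X_0(\sigma)-X_2(\sigma)=o(1)$. Moreover, $X_4(\sigma)\le0.07+o(1)$, so the scaled population exceeds $8$. The same bound shows that $X_0>X_4$ on $[0.85,\sigma]$, and station~1 was non-empty before that. Statement~\ref{st:iterate} applies. \qed

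\section*{Appendix}

\noindent\textit{Proof of Statement~\ref{st:lln}.} The class~2 completions, as a function of the service time given to class~2, form a Poisson process of rate $1/c$. The same holds for class~$K$. By the exponential maximal inequality, it is likely that these two processes and the arrival process stay within $hn$ of their means on $[0,nT]$.

On this event, at most $3Tn$ customers are involved up to time $nT$. The total service requirement of a customer in a given quick class is exponential with mean at most $h$. For class~3 of Theorem~\ref{th:four}, this holds because it is a geometric sum of exponential variables. By the Chernoff bound, it is likely that the first $\lfloor3Tn\rfloor$ customers require at most $4hTn$ units of service in each quick class.

On both events, a station gives at most $4KhT$ of its scaled busy time to the quick classes. Every error in~\eqref{eq:lln} is then at most $2h+4KhT/c<10KhT$. \qed

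\medskip
\noindent\textit{Proof of Statement~\ref{st:iterate}.} Start from a state of $\mathcal S_\theta$ with $n$ customers, and apply the hypothesis repeatedly, using the strong Markov property. The chain is non-explosive. So the probability that the network is never empty is at least $1-\sum_{i\ge0}\exp(-\nu(3/2)^in)$, which is positive for large $n$.

The state with $n$ customers of class~$K$ and no others lies in $\mathcal S_\theta$, and it can be reached from the empty state. Hence the empty state is transient. Every state leads to the empty state, so no state is recurrent. \qed

\end{document}
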